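\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Optimal conversion of singlet Cooper pairs into $p$-wave pairs in a trapped superfluid Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the result of Inotani, Hanai, and Ohashi, who found that about 14\% of the condensate of a trapped, spin-imbalanced $s$-wave Fermi superfluid has $p$-wave symmetry. We first prove that spin imbalance can put at most $(N_\uparrow-N_\downarrow)/4$ atoms into the triplet condensate, within Bogoliubov-de Gennes theory without a spin-dependent Hartree field. We then break the spin rotation symmetry by a single potential pulse, applied a quarter of a trap period after the $s$-wave interaction is turned off. Without any mean-field approximation, we derive a lower bound on the resulting $p$-wave share of the condensate, valid at any interaction strength, temperature, and atom number. For a large cloud whose initial pair amplitude has the local-density form, the condensate becomes entirely triplet and loses no pairs. Its $p$-wave share tends to $3\pi^2/32\simeq0.925$ for a pulse without spin flips, and to $1$ for a pulse with spin flips. Both values are optimal among such pulses. They also exceed the ceiling $1/2$ of the proposals based on static spin-orbit coupling.
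\end{abstract}
\maketitle

\section{Introduction}

Following a lattice study \cite{Endo}, Inotani, Hanai, and Ohashi \cite{IHO} showed that a trapped three-dimensional $s$-wave Fermi superfluid acquires a triplet pair amplitude when its spin rotation symmetry is broken. They measured this effect by the $p$-wave share of the condensate,
\begin{equation}
f_p=N^{\rm c}_{L=1}/N^{\rm c}_{\rm total}.
\label{fp}
\end{equation}
Their numerical Bogoliubov-de Gennes (BdG) solution for $N=1632$ atoms, polarization $P=0.2$, and $(k_{\rm F}a_s)^{-1}=-0.6$ gave $f_p\simeq0.14$.

This number matters because atoms near a $p$-wave Feshbach resonance are lost before a condensate can form \cite{Gaebler,Levinsen}. If the $p$-wave pair amplitude is prepared beforehand, a sudden introduction of the $p$-wave interaction produces an order parameter at once. The size of that order parameter is set by the prepared amplitude.

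The largest shares that we know of come from the related proposal of Yamaguchi and Ohashi \cite{YO}, which uses a static spin-orbit coupling. Their singlet and triplet condensate numbers are proportional, with the same coefficient, to $\sum_{\bm p}(1/E^+_{\bm p}+1/E^-_{\bm p})^2$ and $\sum_{\bm p}(1/E^+_{\bm p}-1/E^-_{\bm p})^2$. Here $E^\pm_{\bm p}>0$ are the two quasiparticle energies. Thus $f_p<1/2$ for every coupling strength. The subsequent dynamics was studied in Ref.~\cite{YIO}, where the order parameter was found to die out in some cases.

The purpose of this paper is to bring $f_p$ to its largest possible value. We keep the ingredients of Ref.~\cite{IHO}: a harmonic trap, a spin-dependent potential, and sudden changes of the interaction. However, we apply the potential as a pulse, during an interval in which the atoms do not interact. The evolution is then exactly solvable for an arbitrary initial many-body state. A pulse acting on one spin component gives $f_p\to3\pi^2/32$ in the $S_z=0$ channel considered in Ref.~\cite{IHO}, and we prove that this is optimal. A pulse that also rotates the spin gives $f_p\to1$. In addition, we prove an upper bound for the static spin-imbalance mechanism.

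The pulse technique itself is not ours. A quarter period in a harmonic trap maps momenta to positions \cite{Murthy}. Murthy and Jochim \cite{MJ} proposed to apply phase masks at that moment, including step, spiral, and spin-dependent masks, in order to image a condensate. Such a phase microscope has been realized \cite{Bruggenjurgen}, and an extension for measuring pairing correlations has been proposed \cite{Weitenberg}. It is also known that a singlet pair looks like a $p$-wave pair in a momentum-dependent spin basis \cite{GR,Zhang}, and that a field gradient turns singlets into triplets in double wells \cite{Trotzky}. To our knowledge, the use of such masks to change the symmetry of a Cooper-pair condensate is new, as are the bounds derived below.

In Sec.~II we define the condensate fractions and solve the time evolution. Section III contains the bounds and their proofs, together with the state obtained when the $p$-wave interaction is turned on. The Appendix treats imperfect pulses. We use units with $\hbar=k_{\rm B}=1$.

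\section{Formalism}

We consider fermions of mass $m$ and pseudospin $\sigma=\uparrow,\downarrow$, with the Hamiltonian
\begin{equation}
H=\sum_\sigma\int d{\bm r}\,\psi^\dagger_\sigma(h_0-\mu_\sigma)\psi_\sigma
-U_s\int d{\bm r}\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,
\qquad
h_0=\frac{p^2}{2m}+\frac{m\omega^2r^2}{2}.
\end{equation}
The Fermi energy is $\varepsilon_{\rm F}=(3N)^{1/3}\omega=k_{\rm F}^2/2m$, and the cloud radius is $R_{\rm F}=k_{\rm F}/m\omega$. Hence $k_{\rm F}R_{\rm F}=2(3N)^{1/3}$.

The pair amplitude is the $2\times2$ spin matrix
\begin{equation}
\Phi_{\sigma\sigma'}({\bm p}_1,{\bm p}_2)=\langle\psi_\sigma({\bm p}_1)\psi_{\sigma'}({\bm p}_2)\rangle,
\qquad
{\bm p}_1={\bm q}+{\bm k},\quad {\bm p}_2={\bm q}-{\bm k}.
\end{equation}
Here ${\bm k}$ is the relative momentum, with polar angles $(\theta,\varphi)$, and $2{\bm q}$ is the center-of-mass momentum. Let $P_L$ be the projector on angular momentum $L$ in the direction $\hat{\bm k}$. The condensate numbers are
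\begin{equation}
N^{\rm c}_{\rm total}=\|\Phi\|^2=\int d{\bm p}_1d{\bm p}_2\,\tr\Phi^\dagger\Phi,
\qquad
N^{\rm c}_L=\|P_L\Phi\|^2 .
\end{equation}
By Plancherel's theorem, these agree with the real-space definitions of Ref.~\cite{IHO}. They count atoms rather than pairs. Fermi statistics makes the odd-$L$ part a spin triplet, whose squared norm we denote by $N^{\rm c}_{\rm T}$. At fixed atom number, $\Phi$ may instead be taken as the leading eigenfunction of the two-body density matrix \cite{Yang}. It obeys the same evolution law, Eq.~(\ref{map}) below.

We split the initial amplitude into its $s$-wave part and a remainder,
\begin{equation}
\Phi=\Phi_s+\Phi_\perp,\qquad \Phi_s=P_0\Phi=\chi({\bm q},k)\,i\sigma_y .
\end{equation}
Only two properties of the initial state will enter our main bound:
\begin{equation}
\delta=\frac{\|\Phi_\perp\|^2}{\|\Phi\|^2},
\qquad
\epsilon=\av{\min(1,x^2)},\qquad x=\frac{q}{k}.
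\label{de}
\end{equation}
The double bracket is the average with the normalized weight $|\chi|^2$. Thus $\delta$ is the initial weight outside the $s$ wave, and $\epsilon$ compares the center-of-mass motion of a pair with its internal motion.

Both numbers are small in an ordinary spin-balanced superfluid. To make this precise, we say that the amplitude has the \emph{local-density form} if, in real space,
\begin{equation}
\Phi({\bm R},{\bm r}_{\rm rel})=C_N\,g({\bm R}/R_{\rm F},\,k_{\rm F}|{\bm r}_{\rm rel}|)\,i\sigma_y ,
\label{lda}
\end{equation}
up to a correction whose relative norm vanishes as $N\to\infty$. Here $C_N$ is a constant and $g$ is any fixed square-integrable profile. This is the standard description of a large cloud at fixed $k_{\rm F}a_s$ and $T/\varepsilon_{\rm F}$. We assume it only when we take $N\to\infty$.

For the right-hand side of Eq.~(\ref{lda}), $\delta=0$, and $k_{\rm F}R_{\rm F}\,x$ has a distribution independent of $N$. Dominated convergence then gives $\epsilon\to0$, with $\epsilon=O(N^{-2/3})$ if $\av{x^2}$ is finite. A correction of vanishing relative norm does not change the limits $\delta\to0$ and $\epsilon\to0$.

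The protocol has three steps.
\begin{enumerate}
\item At $t=0$, the $s$-wave interaction is suddenly turned off.
\item At $t=\pi/2\omega$, the potential $-\Theta(m\omega{\bm r})\,\delta(t-\pi/2\omega)$ is applied, where $\Theta$ is a Hermitian spin matrix. A diagonal $\Theta$ is an ordinary spin-dependent potential.
\item At $t=2\pi/\omega$, the $p$-wave interaction is suddenly turned on.
\end{enumerate}
Between the first and last steps the Hamiltonian is of one-body form, so the field operator evolves linearly, $\psi\to u\psi$. The harmonic oscillator satisfies
\begin{equation}
e^{i\pi h_0/2\omega}\,m\omega{\bm r}\,e^{-i\pi h_0/2\omega}={\bm p},
\qquad e^{-2\pi ih_0/\omega}=-1 .
\end{equation}
Dropping the constant phases due to $\mu_\sigma$, we obtain
\begin{equation}
u=e^{-3\pi ih_0/2\omega}\,e^{i\Theta(m\omega{\bm r})}\,e^{-i\pi h_0/2\omega}=-U({\bm p}),
\qquad U({\bm p})=e^{i\Theta({\bm p})}.
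\end{equation}
We call the unitary matrix function $U({\bm p})$ the \emph{mask}. The final pair amplitude is
\begin{equation}
\Phi'({\bm p}_1,{\bm p}_2)=U({\bm p}_1)\,\Phi({\bm p}_1,{\bm p}_2)\,U({\bm p}_2)^{T}.
\label{map}
\end{equation}

Equation (\ref{map}) holds for any initial density matrix, however strongly correlated. It conserves $N^{\rm c}_{\rm total}$. The protocol also conserves the entropy and the spin-summed momentum distribution. One may stop at $t=\pi/\omega$ instead, which only inverts the cloud through the trap center.

\section{$P$-wave Cooper-pair amplitude produced in a trapped $s$-wave superfluid}

\subsection{Upper bound for static spin imbalance}

We begin with the main equilibrium mechanism of Ref.~\cite{IHO}. As there, we use a finite oscillator basis, of dimension $D$, which we choose real. We omit the Hartree term, whose coefficient $U_s$ vanishes as the cutoff is removed. (A spin-independent Hartree potential would not affect the argument.) For $\mu_\uparrow\ge\mu_\downarrow$, any temperature, and any gap profile $\Delta({\bm r})$, the BdG state satisfies
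\begin{equation}
N^{\rm c}_{\rm T}\le\frac{N_\uparrow-N_\downarrow}{4}.
\label{static}
\end{equation}

To prove this, write $\mu_{\uparrow,\downarrow}=\mu\pm b$ and $h=h_0-\mu$. In the Nambu basis $(\psi_\uparrow,\psi_\downarrow^\dagger)$, the one-body density matrix is
\begin{equation}
\Gamma=f({\cal H}-b),\qquad
{\cal H}=\begin{pmatrix}h&\Delta\\ \Delta^*&-h\end{pmatrix},
\end{equation}
where $f$ is the Fermi function. One has $\tr\Gamma=D+N_\uparrow-N_\downarrow$ and $\Gamma_{12}=-\alpha$, with $\alpha({\bm r},{\bm r}')=\langle\psi_\uparrow({\bm r})\psi_\downarrow({\bm r}')\rangle$. The triplet amplitude is $(\alpha-\alpha^T)/\sqrt2$.

The matrix $h$ is real and $\Delta$ is symmetric. Therefore the antiunitary map ${\cal C}(u,v)=(-v^*,u^*)$ obeys ${\cal C}{\cal H}{\cal C}^{-1}=-{\cal H}$. It also obeys $({\cal C}X{\cal C}^{-1})_{12}=-X_{12}^T$ for every Hermitian $X$. Define
\begin{equation}
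\Pi=\Gamma+{\cal C}\Gamma{\cal C}^{-1}-1=f({\cal H}-b)-f({\cal H}+b).
\end{equation}
The second form shows that $0\le\Pi\le1$. The first gives $\tr\Pi=2(N_\uparrow-N_\downarrow)$ and $\Pi_{12}=\alpha^T-\alpha$. Hence $N^{\rm c}_{\rm T}=\|\Pi_{12}\|^2/2$, in the Hilbert-Schmidt norm.

Let $Z={\rm diag}(1,-1)$. Since $\Pi$ and $Z\Pi Z$ are both positive, $\tr(\Pi Z\Pi Z)\ge0$. Consequently
\begin{equation}
8N^{\rm c}_{\rm T}=4\|\Pi_{12}\|^2=\tr\Pi^2-\tr(\Pi Z\Pi Z)\le\tr\Pi ,
\end{equation}
which is Eq.~(\ref{static}).

The inequality $\Gamma^2\le\Gamma$ further gives $\|\alpha\|^2\le\tr[\Gamma_{22}(1-\Gamma_{22})]\le N_\downarrow$, so that $N^{\rm c}_{\rm T}\le2\|\alpha\|^2\le2N_\downarrow$. With $P=(N_\uparrow-N_\downarrow)/N$, the two bounds combine to
\begin{equation}
N^{\rm c}_{\rm T}/N\le\min(P/4,\,1-P)\le1/5 .
\end{equation}
At $P=0.2$, at most 5\% of the atoms can be in the triplet condensate. This mechanism needs at least four excess atoms for each atom in the triplet condensate. The bound does not cover the mass-imbalanced or spin-dependent static traps that were also examined in Ref.~\cite{IHO}.

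\subsection{$P$-wave condensate fraction after the pulse}

We now consider the three masks in Table~\ref{tab}, where $\varphi_{\bm p}$ is the azimuth of ${\bm p}$. The step and spiral masks are potentials felt by the $\uparrow$ atoms alone. The hedgehog mask rotates the spin by $\pi/2$ about the radial direction. None of them depends on $|{\bm p}|$, so none has to be tuned to the local density or to the pair size.

\begin{table}[h]
\caption{The masks $U$, the limiting pair structures $M_0$, their normalized $p$-wave parts $Y$, and the limiting $p$-wave shares $f_0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
mask & $U({\bm p})$ & $M_0(\hat{\bm k})$ & $Y(\hat{\bm k})$ & $f_0$\\ \hline
step & ${\rm diag}({\rm sgn}\,p_z,1)$ & ${\rm sgn}(k_z)\,\sigma_x$ & $\sqrt3\cos\theta\,\sigma_x$ & $3/4$\\
spiral & ${\rm diag}(e^{i\varphi_{\bm p}},1)$ & $e^{i\varphi}\sigma_x$ & $\sqrt{3/2}\,\sin\theta\,e^{i\varphi}\sigma_x$ & $3\pi^2/32$\\
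hedgehog & $(1+i\hat{\bm p}\cdot{\bm\sigma})/\sqrt2$ & $(i\hat{\bm k}\cdot{\bm\sigma})\,i\sigma_y$ & $(i\hat{\bm k}\cdot{\bm\sigma})\,i\sigma_y$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

Our main result is that, for each of these masks and every initial state, the final $p$-wave share obeys
\begin{equation}
\sqrt{f_p}\ \ge\ \sqrt{f_0}\,(1-\epsilon)\sqrt{1-\delta}-\sqrt\delta .
\label{main}
\end{equation}
In particular, a pure $s$-wave input gives $f_p\ge f_0(1-\epsilon)^2$.

To derive Eq.~(\ref{main}), note that Eq.~(\ref{map}) sends $\Phi_s$ to $\Phi_s'=\chi M$, where
\begin{equation}
M=U({\bm q}+{\bm k})\,i\sigma_y\,U({\bm q}-{\bm k})^T .
\end{equation}
Let $\langle\cdots\rangle_{\hat{\bm k}}$ denote the average over the direction of ${\bm k}$. Each $Y$ in Table~\ref{tab} has $L=1$ and satisfies $\langle\tr Y^\dagger Y\rangle_{\hat{\bm k}}=2$, as does $i\sigma_y$ in the $L=0$ channel. Projecting on $Y$ at fixed ${\bm q}$ and $k$ gives
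\begin{equation}
\|P_1\Phi_s'\|^2\ge\av{|A|^2}\,\|\Phi_s\|^2,
\qquad
A({\bm q},k)=\tfrac12\langle\tr Y^\dagger M\rangle_{\hat{\bm k}} .
\label{proj}
\end{equation}
We will show, for each mask, that $A$ is real and
\begin{equation}
A\ge\sqrt{f_0}\,\bigl[1-\min(1,x^2)\bigr].
\label{Abound}
\end{equation}
The Cauchy-Schwarz inequality then gives $\av{A^2}\ge f_0(1-\epsilon)^2$. Since the map (\ref{map}) is unitary, we also have $\|P_1\Phi'\|\ge\|P_1\Phi'_s\|-\|\Phi_\perp\|$. Together with Eq.~(\ref{proj}), these two statements yield Eq.~(\ref{main}).

For a mask $U={\rm diag}(w,1)$, the nonzero entries of $M$ are $M_{\uparrow\downarrow}=w({\bm q}+{\bm k})$ and $M_{\downarrow\uparrow}=-w({\bm q}-{\bm k})$. Write $Y=y(\hat{\bm k})\sigma_x$. Because $y$ is odd, the two entries contribute equally, and
\begin{equation}
A=\langle y^*(\hat{\bm k})\,w({\bm k}+{\bm q})\rangle_{\hat{\bm k}} .
\end{equation}

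\emph{Step mask.} Direct integration gives
\begin{equation}
A=\frac{\sqrt3}{2}\int_{-1}^1dc\;c\;{\rm sgn}\Bigl(c+\frac{q_z}{k}\Bigr)
=\frac{\sqrt3}{2}\max\Bigl(0,\,1-\frac{q_z^2}{k^2}\Bigr).
\end{equation}
This satisfies Eq.~(\ref{Abound}).

\emph{Spiral mask.} At fixed $\theta$, the average of $e^{-i\varphi}w({\bm k}+{\bm q})$ over $\varphi$ is the real number
\begin{equation}
c(z)=\int_0^{2\pi}\frac{d\beta}{2\pi}\,\frac{1+ze^{i\beta}}{|1+ze^{i\beta}|},
\qquad z=\frac{q_\perp}{k\sin\theta}\le\frac{x}{\sin\theta}.
\end{equation}
We claim that
\begin{equation}
c(z)\ge\max(0,\,1-z^2/2).
\label{cz}
\end{equation}
For $z<1$, the integrand is $e^{i\gamma}$ with $|\gamma|<\pi/2$, so that $\cos\gamma\ge\cos^2\gamma=(1+\cos2\gamma)/2$. A geometric series shows that $e^{2i\gamma}=(1+ze^{i\beta})/(1+ze^{-i\beta})$ has mean $1-z^2$. Hence $c(z)\ge1-z^2/2$.

For $z>1$, $c(z)$ is the derivative at $s=1$ of
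\begin{equation}
\int_0^{2\pi}\frac{d\beta}{2\pi}\,|s+ze^{i\beta}|=z\sum_{n=0}^\infty\binom{1/2}{n}^{2}\Bigl(\frac sz\Bigr)^{2n}.
\end{equation}
All terms of the derivative are nonnegative, and the $n=1$ term equals $1/(2z)$. Since $1/(2z)\ge1-z^2/2$ for $z\ge1$, Eq.~(\ref{cz}) follows. The case $z=1$ follows by continuity.

We now use $\langle\sin\theta\rangle_{\hat{\bm k}}=\pi/4$ and $\langle1/\sin\theta\rangle_{\hat{\bm k}}=\pi/2$. They give
\begin{equation}
A=\sqrt{\tfrac32}\,\langle c(z)\sin\theta\rangle_{\hat{\bm k}}\ \ge\ \sqrt{\tfrac32}\,\frac\pi4\,(1-x^2).
\end{equation}
Since also $A\ge0$, Eq.~(\ref{Abound}) holds with $f_0=3\pi^2/32$.

\emph{Hedgehog mask.} An SU(2) matrix satisfies $i\sigma_yU^T=U^\dagger i\sigma_y$. Therefore
\begin{equation}
M=\tfrac12\bigl[1+\hat{\bm p}_1\cdot\hat{\bm p}_2+i(\hat{\bm p}_1-\hat{\bm p}_2+\hat{\bm p}_1\times\hat{\bm p}_2)\cdot{\bm\sigma}\bigr]\,i\sigma_y .
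\end{equation}
The cross product is perpendicular to ${\bm k}$ and drops out of $A$. The terms $\hat{\bm p}_1$ and $-\hat{\bm p}_2$ contribute equally, so that
\begin{equation}
A=\langle\hat{\bm k}\cdot\hat{\bm p}_1\rangle_{\hat{\bm k}}=\frac{\partial}{\partial k}\langle|{\bm k}+{\bm q}|\rangle_{\hat{\bm k}} .
\end{equation}
The last average equals $k+q^2/(3k)$ for $k\ge q$, and $q+k^2/(3q)$ for $k\le q$. We find
\begin{equation}
A=\begin{cases}1-x^2/3,&x\le1,\\[2pt] 2/(3x),&x\ge1.\end{cases}
\end{equation}
This satisfies Eq.~(\ref{Abound}) with $f_0=1$, and the proof of Eq.~(\ref{main}) is complete.

The limiting amplitude can also be identified. For each mask, $M$ is bounded, and it tends to $M_0(\hat{\bm k})$ as $x\to0$. The convergence is uniform outside any neighborhood of the singular directions, which are the equator for the step and the poles for the spiral. The condition $\epsilon\to0$ means that $x\to0$ in probability. Thus, whenever $\delta,\epsilon\to0$,
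\begin{equation}
\frac{\|\Phi'-\chi M_0\|}{\|\Phi\|}\to0,\qquad
\frac{N^{\rm c}_{\rm T}}{N^{\rm c}_{\rm total}}\to1,\qquad f_p\to f_0 .
\label{limit}
\end{equation}
The last two limits follow because $M_0$ is odd and $P_1M_0=\sqrt{f_0}\,Y$. In particular, Eq.~(\ref{limit}) holds for every initial amplitude of the local-density form.

To compare absolute numbers, consider the unitary gas at $T=0$. Its mean-field condensate contains $0.35N$ pairs \cite{YO}, and by scale invariance the same holds in a large trap. The spiral mask puts $0.32N$ pairs into a single chiral $p$-wave component. Static spin-orbit coupling, at the parameters recommended in Ref.~\cite{YO}, gives $0.07N$ pairs. In the molecular limit, the spiral mask puts 92.5\% of all atoms into the $p$-wave condensate.

We also note that, in a strictly two-dimensional gas, the spiral mask gives $A=c(x)$. By Eq.~(\ref{cz}), Eq.~(\ref{main}) then holds with $f_0=1$, without any spin flips.

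\subsection{Optimality}

The value $f_0=1$ obviously cannot be improved. We now show that the other two values are optimal in their channels. Let $U({\bm p})$ be an \emph{arbitrary} mask, with or without spin flips. Then the $S_z=0$ part of the final condensate obeys
\begin{equation}
\sqrt{N^{\rm c}_{L=1,S_z=0}/N^{\rm c}_{\rm total}}\ \le\ \sqrt{3\pi^2/32}+\sqrt\delta .
\label{opt}
\end{equation}

By the triangle inequality, it suffices to treat $\Phi=\Phi_s$, for which $N^{\rm c}_{L=1,S_z=0}=2\|P_1(\chi M_{\uparrow\downarrow})\|^2$. Since $M$ is unitary, $|M_{\uparrow\downarrow}|\le1$. The normalized $L=1$ functions are $\sqrt3\,{\bm v}\cdot\hat{\bm k}$, with ${\bm v}$ a complex unit vector. At fixed ${\bm q}$ and $k$, we therefore have
\begin{equation}
\langle|P_1M_{\uparrow\downarrow}|^2\rangle_{\hat{\bm k}}^{1/2}
=\max_{\bm v}\sqrt3\,\bigl|\langle({\bm v}\cdot\hat{\bm k})^*M_{\uparrow\downarrow}\rangle_{\hat{\bm k}}\bigr|
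\le\max_{\bm v}\sqrt3\,\langle|{\bm v}\cdot\hat{\bm k}|\rangle_{\hat{\bm k}} .
\end{equation}
Up to a phase and a rotation, ${\bm v}=(a,ib,0)$ with real $a,b$ and $a^2+b^2=1$. Concavity of the square root gives
\begin{equation}
\langle|{\bm v}\cdot\hat{\bm k}|\rangle_{\hat{\bm k}}
=\frac\pi4\int_0^{2\pi}\frac{d\varphi}{2\pi}\sqrt{a^2\cos^2\varphi+b^2\sin^2\varphi}\ \le\ \frac{\pi}{4\sqrt2}.
\end{equation}
Squaring and integrating with the weight $|\chi|^2$ proves Eq.~(\ref{opt}).

If only the $p_z$ component is counted, then ${\bm v}=\hat{\bm z}$ and $\langle|\cos\theta|\rangle_{\hat{\bm k}}=1/2$. The constant becomes $3/4$, which the step mask attains. The step and spiral masks are thus optimal for the polar and chiral channels, respectively. These channels have separate Feshbach resonances in $^{40}$K \cite{Ticknor}.

The same proof bounds the $\uparrow\uparrow$ channel, with the constant $3\pi^2/64$. This value is attained by the spiral mask followed by a uniform $\pi/2$ spin rotation about $y$. The rotation turns $\sigma_x$ into $\pm\sigma_z$ in $M_0$, so that every pair consists of equal spins. The method therefore also applies to resonances between identical atoms.

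\subsection{State after the $p$-wave interaction is turned on}

Take the separable interaction $V_p({\bm k},{\bm k}')=-3g_pF(k)F(k')\,\hat{\bm k}\cdot\hat{\bm k}'$. With the limiting amplitude in Eq.~(\ref{limit}), the order parameter just after the last step is
\begin{equation}
\Delta_p({\bm R},{\bm k})=-g_p\sqrt{f_0}\,F(k)\,Y(\hat{\bm k})\int\frac{d{\bm k}'}{(2\pi)^3}F(k')\,\chi({\bm R},k').
\end{equation}
Here $\chi({\bm R},k)$ is the initial $s$-wave amplitude at the position ${\bm R}$. The order parameter has one orientation throughout the cloud. In contrast, that of Ref.~\cite{IHO} points radially and vanishes at the trap center.

Reference~\cite{IHO} also pointed out that its prepared state generally differs from the $p$-wave ground state. The hedgehog mask largely removes this difference. We show this for the uniform gas, within BCS mean-field theory at $T=0$ and $\mu>0$.

The mask commutes with the kinetic energy. It therefore maps the BCS state with gap matrix $\Delta(k)i\sigma_y$ onto the one with gap matrix $\Delta(k)(i\hat{\bm k}\cdot{\bm\sigma})i\sigma_y$. The latter is the Balian-Werthamer (BW) state, which is the weak-coupling ground state for a spin-independent $p$-wave interaction \cite{BW}.

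Let $F$ be real, bounded, and Lipschitz continuous, with $F=1$ where $\xi_k=k^2/2m-\mu$ vanishes. Let the equilibrium BW gap be $\Delta F(k)$, and choose $a_s$ so that the initial $s$-wave gap equals $\Delta$. After the mask is undone, the prepared and equilibrium states are both singlet BCS states. Their Bogoliubov angles obey $\tan2\vartheta_k=\Delta/\xi_k$ and $\tan2\vartheta'_k=\Delta F/\xi_k$. Since the arctangent has slope at most one, $|\vartheta_k-\vartheta_k'|\le\Delta|F-1|/(2|\xi_k|)$. The density of BW quasiparticles in the prepared state is then
\begin{equation}
n_{\rm qp}=2\int\frac{d{\bm k}}{(2\pi)^3}\sin^2(\vartheta_k-\vartheta'_k)
\le\frac{\Delta^2}{2}\int\frac{d{\bm k}}{(2\pi)^3}\frac{[F(k)-1]^2}{\xi_k^2}.
\label{qp}
\end{equation}
The last integral converges both at the Fermi surface and at large $k$, and it does not depend on $\Delta$. Thus $n_{\rm qp}=O(\Delta^2)$, whereas the condensate density is of first order in $\Delta$. The number of quasiparticles per condensed pair vanishes in the weak-coupling limit.

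The BW state needs equal interactions in all three triplet channels, which a single magnetic Feshbach resonance does not provide. In two dimensions, the same argument applies to the spiral mask and the $p_x+ip_y$ state, and only the $\uparrow\downarrow$ resonance is needed.

\section{Summary}

We have determined how much $p$-wave pair amplitude a spin-dependent pulse can prepare in a trapped $s$-wave superfluid. For a large cloud, the $p$-wave share of the condensate rises from the value $0.14$ of Ref.~\cite{IHO}, and from the ceiling $1/2$ of static spin-orbit coupling, to $3\pi^2/32$ without spin flips and to $1$ with them. No mask does better in the respective channels. The finite-size bound (\ref{main}) involves no approximation for the initial many-body state. We have also shown that static spin imbalance is restricted by Eq.~(\ref{static}).

The gain comes from leaving equilibrium during the preparation. It requires a harmonic trap, and negligible interactions for at least half a trap period. The large-$N$ limits assume the local-density form (\ref{lda}) of the initial amplitude. We have not treated anharmonicity, residual collisions, or the dynamics and losses after the $p$-wave interaction is turned on. Our results therefore concern the state at the moment of that last step, which is also the moment considered in Ref.~\cite{IHO}.

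\appendix
\section{Imperfect masks and pulses of finite duration}

We show that, at a given accuracy, neither the relative resolution of the mask nor the duration of the pulse has to shrink as $N$ grows.

Let $u$ and $\tilde u$ be two one-body unitaries. The identity $\tilde u\otimes\tilde u-u\otimes u=(\tilde u-u)\otimes\tilde u+u\otimes(\tilde u-u)$ and the antisymmetry of $\Phi$ give
\begin{equation}
\eta\equiv\frac{\|(\tilde u\otimes\tilde u-u\otimes u)\Phi\|}{\|\Phi\|}\le\frac{2\|(\tilde u-u)\Phi\|}{\|\Phi\|},
\label{two}
\end{equation}
where $\tilde u-u$ acts on the first atom. Replacing $u$ by $\tilde u$ changes $\sqrt{f_p}$ by at most $\eta$.

\emph{Imperfect mask.} Suppose that $\|\tilde U({\bm p})-U({\bm p})\|\le\eta_0$ outside a set $B$. Let $w_B$ be the probability that ${\bm p}_1\in B$ in the normalized amplitude $\Phi$. Then Eq.~(\ref{two}) gives
\begin{equation}
\eta\le2\eta_0+4\sqrt{w_B}.
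\end{equation}
For the form (\ref{lda}), the distribution of ${\bm p}_1/k_{\rm F}$ tends to an absolutely continuous one that does not depend on $N$. The discontinuities of $\Theta$ lie on a plane, a half-plane, or a point. They can therefore be smoothed over a small fixed fraction of $k_{\rm F}$, with a small error uniformly for large $N$. In real space, this is a fixed fraction of the cloud radius $R_{\rm F}$.

\emph{Finite duration.} Let $\Theta$ now be smooth, and define
\begin{equation}
G^2=\sup_{\bm p}\sum_j\|\partial_j\Theta\|^2,\qquad G_2=\sup_{\bm p}\|\nabla^2\Theta\| .
\end{equation}
Apply the potential $-\Theta(m\omega{\bm r})/\tau$ during $|s|<\tau/2$, where $s=t-\pi/2\omega$. In the interaction picture it becomes $-\Theta({\bm p}(s))/\tau$, with ${\bm p}(s)=e^{ih_0s}{\bm p}\,e^{-ih_0s}$. The ideal pulse corresponds to replacing ${\bm p}(s)$ by ${\bm p}$, and its propagator is $W(s)=\exp[i(s/\tau+1/2)\Theta({\bm p})]$. Duhamel's formula gives
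\begin{equation}
\|(\tilde u-u)\Phi\|\le\frac1\tau\int_{-\tau/2}^{\tau/2}ds\,\bigl\|[\Theta({\bm p}(s))-\Theta({\bm p})]W(s)\Phi\bigr\| .
\label{duh}
\end{equation}
The difference in the integrand is
\begin{equation}
\Theta({\bm p}(s))-\Theta({\bm p})=-m\omega^2\int_0^sds'\,e^{ih_0s'}\Bigl(\nabla\Theta\cdot{\bm r}+\frac i2\nabla^2\Theta\Bigr)e^{-ih_0s'} .
\end{equation}
Let $\bar r$ and $\bar p$ be the root-mean-square position and momentum of one atom in the normalized amplitude. The harmonic equations of motion and $[r_j,W]=i\partial_jW$ imply
\begin{equation}
\|{\bm r}\,e^{-ih_0s'}W(s)\Phi\|\le\Bigl(\bar r+G+\frac{\tau\bar p}{2m}\Bigr)\|\Phi\| .
\end{equation}
The mean of $|s|$ in Eq.~(\ref{duh}) is $\tau/4$. Writing $G=g_1/k_{\rm F}$ and $G_2=g_2/k_{\rm F}^2$, and using Eq.~(\ref{two}), we arrive at
\begin{equation}
\eta\le\frac{\omega\tau}{2}\left[g_1\frac{\bar r}{R_{\rm F}}+g_1\frac{\omega\tau\,\bar p}{2k_{\rm F}}+\frac{g_1^2+g_2/2}{k_{\rm F}R_{\rm F}}\right].
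\label{fin}
\end{equation}

For a smooth, compactly supported profile $g$ in Eq.~(\ref{lda}), the bracket stays bounded as $N\to\infty$. Any other profile, including the zero-range one with $\bar p=\infty$, can be approximated in norm by such a profile. This adds to $\eta$ at most twice the relative error of the approximation, independently of $N$. The pulse thus has to be short compared with $1/\omega$, but not compared with $1/\varepsilon_{\rm F}$.

\end{document}
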